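# Quantum Schubert calculus for oriented Fano Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the equivariant quantum Schubert calculus of a class of smooth Fano Schubert varieties in partial flag varieties of type A. Up to products, the class contains every smooth Fano Schubert variety of the complete flag variety, and of any flag variety with at most three steps. We find quantum Schubert polynomials for all Schubert classes, prove a quantum Monk–Chevalley formula, and present the ring over $\mathbb Z$ by Chern classes. As an application, we show that Conjecture $\mathcal O$ fails for some smooth Fano Schubert varieties.

## 1. Introduction

The Peterson program of Li, Rietsch and Yang [LRY] aims to describe the quantum cohomology of smooth Fano Schubert varieties in parallel with that of flag varieties. It suggests that the Schubert classes of such a variety are inherited from the ambient flag variety. Li, Song, Xiong and Yang [LSXY] confirmed this for the smooth Schubert divisor of $F\ell_n$, and asked for a quantum Schubert calculus of Schubert varieties in general. Such a calculus should supply

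1. polynomials representing the Schubert classes,
2. a rule for multiplying Schubert classes, and
3. a presentation of the ring.

For flag varieties of type A, see [GiK, AS, FGP, CF]. The non-homogeneous cases studied so far include odd symplectic Grassmannians [Pe, MS] and certain blowups of Grassmannians [HKLS]. The work closest to ours is that of Chen and Kalashnikov [CK]. They treat Fano Schubert varieties defined by inclusions that all go in one direction. These are quiver flag varieties, and the rim-hook rule of Gu and Kalashnikov [GuK] leads to a presentation and to a basis of quantum Schubert polynomials. Here we allow inclusions in both directions and work in the Schubert basis.

Let $F\ell=F\ell_{n_1,\dots,n_r;n}$ be the variety of flags $V_1\subset\dots\subset V_r\subset\mathbb C^n$ with $\dim V_i=n_i$. Put $n_0=0$ and $n_{r+1}=n$, and let $F_\bullet$ be the standard flag.

**Definition 1.1.** Let $(a_i)$ and $(b_i)$ be weakly increasing sequences with $0\le a_i<n_i<b_i\le n$. The variety
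$$X=\{V_\bullet\in F\ell\mid F_{a_i}\subset V_i\subset F_{b_i}\text{ for all }i\}\tag{1.1}$$
is *oriented* if the edges of the path $1-2-\dots-r$ are given directions such that:

* $i\to i+1$ implies $b_i=b_{i+1}$, and $i\to i-1$ implies $a_i=a_{i-1}$;
* if $i$ is a *valley*, meaning $i-1\leftarrow i\to i+1$, then $b_{i-1}\le a_{i+1}$.

Such an $X$ is a smooth Schubert variety. The varieties of [LSXY] and [CK] have all arrows pointing the same way.

**Proposition 1.2.** *Every smooth Fano Schubert variety of $F\ell_n$, and every smooth Schubert variety of a flag variety with $r\le3$, is a product of oriented ones.*

From now on $X$ is oriented and Fano. We work equivariantly for the diagonal torus $T$, over $\Lambda=\mathbb Z[t_1,\dots,t_n]$ with $t_a=c_1((F_a/F_{a-1})^*)$. Let $\sigma^u$ be the Schubert classes of $F\ell$, and $\xi^u$ their restrictions to $X$. The nonzero $\xi^u$ form a basis of $H_T^*(X)$. We write $V_i$ also for the tautological bundles, and put $D_i=c_1(V_i^*)$.

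Order the vertices so that the head of every arrow comes before its tail. Let $i^-<i<i^+$ be the closest vertices that come before $i$, with $i^-=0$ or $i^+=r+1$ if there is none. Choosing the $V_i$ in this order exhibits $F\ell$ as a tower of Grassmann bundles. Hence in the *classical* ring $H_T^*(F\ell)$ there is a unique expansion in Schur polynomials
$$\sigma^u=\sum_{\boldsymbol\lambda}\kappa_{u,\boldsymbol\lambda}\,s_{\lambda^1}(V_1^*)\cdots s_{\lambda^r}(V_r^*),\qquad\kappa_{u,\boldsymbol\lambda}\in\Lambda,\tag{1.2}$$
where $\lambda^i$ has at most $n_i-n_{i^-}$ rows and $n_{i^+}-n_i$ columns. Our first main result says that this expansion needs no quantum correction on $X$.

**Theorem 1.3 (Quantum Schubert polynomials).** *For every $u$, in $QH_T^*(X)$ we have*
$$\xi^u=\sum_{\boldsymbol\lambda}\kappa_{u,\boldsymbol\lambda}\,s_{\lambda^1}(V_1^*)\star\dots\star s_{\lambda^r}(V_r^*).$$

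The coefficients do not involve the $a_i$ or $b_i$. For complete flags, $t=0$ and the orientation $1\to2\to\cdots$, they are the coefficients used by Fomin, Gelfand and Postnikov [FGP].

For an interval $J=[j,l]\subset[1,r]$, call a valley $i$ with $j<i<l$ a *hole* of $J$. Let $h(J)$ be the number of holes, and let $d(J)\in\{0,1\}^r$ be the indicator vector of $J$ with its holes removed. The *distance* of two flags is the vector with entries $\dim V_i/(V_i\cap V_i')$. Let $Z_d\subset X\times X$ be the closure of the set of pairs at distance $d$. It acts on $H_T^*(X)$ as a correspondence.

**Theorem 1.4 (Quantum Monk–Chevalley formula).** *In $QH_T^*(X)$ we have*
$$D_i\star\xi^u=D_i\cup\xi^u+\sum_{J:\ d(J)_i=1}(-1)^{h(J)}\,q^{d(J)}\,[Z_{d(J)}](\xi^u).$$

Proposition 3.4 evaluates each term by divided differences and a pushforward along projective bundles.

**Example 1.5.** For $X=\{V_1\subset F_2\subset V_3\}\subset F\ell_4$ and $t=0$, we have
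$$\xi^{s_1}\star\xi^{s_1s_3}=q_1(\xi^{s_3s_2}-\xi^{s_1s_3})-q_1q_3(\xi^{s_2}-\xi^{s_1}-\xi^{s_3}).$$

To state the presentation, put $A_i=V_{i-1}$ if $i\to i-1$ and $A_i=F_{a_i}$ otherwise. Put $B_i=V_{i+1}$ if $i\to i+1$ and $B_i=F_{b_i}$ otherwise. Let
$$\mathcal S_i=V_i/A_i,\qquad\mathcal Q_i=B_i/V_i,$$
of ranks $k_i,m_i\ge1$. Their Chern polynomials are $S_i=\sum_lc_l(\mathcal S_i)z^{k_i-l}$ and $Q_i=\sum_lc_l(\mathcal Q_i)z^{m_i-l}$. We use the following further notation.

* $L_i=S_{i-1}$ if $i-1\to i$, and $L_i=1$ otherwise. Likewise $R_i=Q_{i+1}$ if $i+1\to i$, and $R_i=1$ otherwise.
* $\bar L_i$ is the remainder of $L_i$ modulo $S_i$, and $\bar R_i$ is the remainder of $R_i$ modulo $Q_i$.
* $a_i'=b_{i-1}$ if $i\to i-1$, and $a_i'=a_i$ otherwise. Likewise $b_i'=a_{i+1}$ if $i\to i+1$, and $b_i'=b_i$ otherwise.
* $E_i$ is $\prod_{a_i'<a\le b_i'}(z-t_a)$, multiplied by $Q_{i-1}$ if $i\to i-1$ and by $S_{i+1}$ if $i\to i+1$.
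* $\varepsilon_i=(-1)^{k_i-1+\deg L_i}$, and $\psi_{i,j}=\sum_{l=0}^jh_l(A_i^*)z^{j-l}$, where $h_l=s_{(l)}$.

The classes $h_l(A_i^*)$ are $\Lambda$-linear in the coefficients of $Q_{i-1}$, or lie in $\Lambda$. For a Laurent series in $z^{-1}$, write $[\ \cdot\ ]_+$ for its polynomial part and $\operatorname{Res}$ for its coefficient of $z^{-1}$.

**Theorem 1.6 (Ring presentation).** *The module $H_T^*(X,\mathbb Z)[q]$ is closed under $\star$. As a $\Lambda[q]$-algebra it is generated by the coefficients of the $S_i$ and $Q_i$, subject only to the relations*
$$S_iQ_i=E_i-\varepsilon_iq_i\,\bar L_i\bar R_i\qquad(1\le i\le r).\tag{1.3}$$
*Put $\Phi_i(f)=f-\varepsilon_iq_i\bar L_i\,[\bar R_if/E_i]_+$. For $\lambda$ inside the $k_i\times m_i$ rectangle, we have in this ring*
$$s_\lambda(V_i^*)=\det\left(\operatorname{Res}\frac{z^{b-1}\,\Phi_i(\psi_{i,\lambda_a+k_i-a})}{S_i}\right)_{1\le a,b\le k_i}.\tag{1.4}$$

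Theorems 1.3 and 1.6 express every Schubert class as an explicit polynomial in the generators, so they determine all structure constants.

Conjecture $\mathcal O$ of Galkin, Golyshev and Iritani [GGI] includes the assertion that the spectral radius of $c_1(X)\star$, at $q_i=1$ and $t=0$, is a simple eigenvalue. It underlies the original form of Gamma conjecture I. It holds for all flag varieties [CL], while toric counterexamples were found in [GHIKLS].

**Theorem 1.7.** *Conjecture $\mathcal O$ fails for infinitely many smooth Fano Schubert varieties in three-step flag varieties.*

### Notable features of the main results

1. Theorem 1.3 is a form of the inheritance predicted in [LSXY], but the polynomial must be matched to the orientation. In $F\ell_3$ the orientation $1\leftarrow2$ gives $\sigma^{w_0}=h_2(V_1^*)\star D_2$ at $t=0$. On $\{F_1\subset V_2\}$ this product is $q_1q_2$, whereas $\xi^{w_0}=0$.

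2. The degrees in Theorem 1.4 need not be coroots. Each hole contributes an obstruction line bundle, and hence a sign.

3. We do not treat all smooth Fano Schubert varieties in partial flag varieties with four or more steps. Some restriction is needed: Example 4.5 gives a seven-step variety in which a product that is classical on the flag variety acquires a quantum correction.

Our dimension counts use the kernel of a curve, introduced by Buch [Bu1, Bu2]. In Section 5 we use two further known ideas. The Chevalley operator of a Grassmannian is a derivation of an exterior power [Ga], and the equivariant Chevalley formula determines the ring [Mi].

Section 2 fixes notation and proves Proposition 1.2. Sections 3 to 6 prove Theorems 1.4, 1.3, 1.6 and 1.7, in that order.

## 2. Notations

### 2.1. Schubert classes

Schubert classes are indexed by permutations $u$ of $\{1,\dots,n\}$ with descents in $\{n_1,\dots,n_r\}$. The class $\sigma^u$ is that of the opposite Schubert variety $\Omega^u$, which has codimension $\ell(u)$ and is stable under lower triangular matrices. Let $x_1,\dots,x_{n_i}$ be the Chern roots of $V_i^*$. We use the following standard facts; see [Mac] for the polynomial statements.

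* The class $\sigma^u$ is represented by the double Schubert polynomial $\mathfrak S_u(x;t)$.
* The $\mathfrak S_u$ with $u$ fixing all $a>N$ span over $\Lambda$ the polynomials in $x_1,\dots,x_N$ of degree at most $N-a$ in each $x_a$.
* For a partition $\lambda$, the Schubert classes of $Gr(n_i,n)$ indexed by $\mu\subset\lambda$ have the same $\Lambda$-span as the $s_\mu(V_i^*)$ with $\mu\subset\lambda$.

### 2.2. Oriented Schubert varieties

Choose the $V_i$ in the order fixed in the introduction. At each step $A_i\subset F_{a_i'}\subset F_{b_i'}\subset B_i$, and the conditions (1.1) reduce to $A_i\subset V_i\subset B_i$. Thus $X$ is a tower of Grassmann bundles. It is stable under upper triangular matrices, so it is a smooth Schubert variety. Classically, $E_i$ is the Chern polynomial of $B_i/A_i$.

The tangent bundle is filtered by the bundles $\operatorname{Hom}(\mathcal S_i,\mathcal Q_i)$. Hence
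$$c_1(X)=\sum_i\delta_iD_i,\qquad\delta_i=k_i+m_i-\deg L_i-\deg R_i,$$
and $X$ is Fano exactly when all $\delta_i\ge1$.

For $p\in\mathbb Z^r$ put $p_i^-=p_{i-1}$ if $i\to i-1$, and $p_i^+=p_{i+1}$ if $i\to i+1$. Otherwise set these numbers to zero. Then
$$|p|:=\sum_i\delta_ip_i=\sum_i\big(k_i(p_i-p_i^+)+m_i(p_i-p_i^-)\big).\tag{2.1}$$
Passing to annihilators in $(\mathbb C^n)^*$ reflects the path and preserves Definition 1.1. We refer to this as duality.

*Proof of Proposition 1.2.* By [GR, Theorem 1.1], a smooth Schubert variety is defined by non-crossing inclusions. That is, it has the form (1.1) with weakly increasing sequences satisfying $a_i\le n_i\le b_i$ and
$$j<l,\quad b_j<b_{j+1},\quad a_{l-1}<a_l\quad\Longrightarrow\quad b_j\le a_l.\tag{2.2}$$
If $a_i=n_i$, $b_i=n_i$ or $b_i\le a_{i+1}$ for some $i$, the variety is a product of smaller ones. So assume none of these occurs. By (2.2), the two sequences do not both jump along one edge.

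Direct an edge to the right if $a$ jumps along it, and to the left if $b$ does. Give every other edge the direction of its left neighbour, starting with rightward edges. By (2.2) this satisfies Definition 1.1, unless a jump of $b$ at $(j,j+1)$ is followed by a jump of $a$ at $(l-1,l)$, with no jump in between and $l\ge j+3$. That requires $r\ge4$.

Suppose it happens for complete flags. Then $X$ is the bundle of complete flags in $V_l/V_j$ over a product $X'\times X''$ of smooth Schubert varieties, consisting of flags in $F_{b_j}$ and in $\mathbb C^n/F_{a_l}$. Their normal bundles are globally generated. So the coefficient of $D_j$ in $c_1(X')$ is at most $b_j-j+1$, and that of $D_l$ in $c_1(X'')$ is at most $l+1-a_l$. The relative tangent bundle subtracts $l-j-1$ from each. The two coefficients in $c_1(X)$ therefore sum to at most $4-(l-j)\le1$, and $X$ is not Fano. $\square$

### 2.3. Quantum cohomology

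A curve $C$ has degree $d$ with $d_i=D_i\cdot C\ge0$, and $\deg q^d=|d|$. We use rational coefficients until integrality is proved. For $d\ne0$ let
$$\Gamma_d=(ev_1,ev_2)_*[\overline{\mathcal M}_{0,2}(X,d)]^{\rm vir}.$$
This is an equivariant cycle class on $X\times X$ of dimension $\dim X+|d|-1$. The divisor axiom gives
$$D_i\star\gamma=D_i\cup\gamma+\sum_{d\ne0}d_i\,q^d\,\Gamma_d(\gamma).\tag{2.3}$$
An equivariant cycle class of dimension $e$ supported on a $T$-stable closed set of dimension less than $e$ is zero. If the set has dimension $e$, the class is a rational combination of its $e$-dimensional components.

## 3. Quantum Monk–Chevalley formula for $X$

### 3.1. Pairs of flags at a given distance

**Lemma 3.1** (cf. [Bu1]). *For a genus-zero stable map of degree $d$, the intersection of the spaces $V_i$ over all points of the curve has dimension at least $n_i-d_i$.*

*Proof.* On a component, $V_i$ is a sum of line bundles of nonpositive degree, and the trivial summands span a constant subspace. When two subcurves meet, the codimensions of their constant subspaces in the fibre at the common point at most add. $\square$

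**Lemma 3.2.** *Let $A,A'$ be subspaces of equal dimension at distance $p^-$. Let $B,B'$ be subspaces of equal dimension at distance $p^+$, with $A+A'\subset B\cap B'$. Consider pairs $A\subset V\subset B$, $A'\subset V'\subset B'$ at distance $p$, with $\dim V/A=\dim V'/A'=k$ and $\dim B/V=m$. They form a set of dimension at most*
$$km+k(p-p^+)+m(p-p^-)+g,$$
*where $g$ is the maximum of*
$$g(\alpha)=p^-p^++(\alpha-\beta)(p^--p^+)-\alpha^2-\beta^2$$
*over integers $\alpha,\beta\ge0$ with $\alpha+\beta=p$ and $\alpha\le p^-$.*

*Proof.* The space $K=V\cap V'$ lies between $A\cap A'$ and $B\cap B'$. It thus belongs to a Grassmannian of dimension $(k+p^--p)(m+p-p^+)$.

Let $\alpha,\alpha'$ be the ranks of the maps from $A,A'$ to $(B\cap B')/K$. Prescribing $\alpha$ has codimension $(p^--\alpha)(m+p-p^+-\alpha)$, and similarly for $\alpha'$. The two codimensions add, because $A$ and $A'$ are independent modulo $A\cap A'$.

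Given $K$, the space $V$ lies between $K+A$ and $B$, which leaves $(p-\alpha)m$ parameters. Similarly $V'$ has $(p-\alpha')m$ parameters. The total is
$$km+k(p-p^+)+m(p-p^-)+\tfrac12\big(g(\alpha)+g(\alpha')\big).\qquad\square$$

Let $Z_p^\circ\subset X\times X$ be the set of pairs at distance exactly $p$.

**Proposition 3.3.** *For $p\ne0$ we have $\dim Z_p^\circ\le\dim X+|p|-1$. Equality is possible only if $p=d(J)$ for an interval $J$.*

*Proof.* Apply Lemma 3.2 at each step of the tower. By (2.1),
$$\dim Z_p^\circ\le\dim X+|p|+\sum_ig_i.$$
If $i$ is not a valley, one of $p_i^\pm$ is zero, and $g_i\le p_i(p_i^-+p_i^+-p_i)$. In this case put $\tilde p_i=p_i$.

If $i$ is a valley, let $\alpha_i,\beta_i$ attain the maximum, and put $\tilde p_i=p_{i+1}+\alpha_i-\beta_i$. Then
$$2g_i=p_{i-1}^2+p_{i+1}^2-(p_{i-1}-\tilde p_i)^2-(\tilde p_i-p_{i+1})^2-4\alpha_i\beta_i.$$
Two valleys are never adjacent. Setting $\tilde p_0=\tilde p_{r+1}=0$ and summing, we obtain
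$$-2\sum_ig_i\ \ge\ \sum_{i=0}^r(\tilde p_i-\tilde p_{i+1})^2+4\sum_{\text{valleys}}\alpha_i\beta_i.$$
If $\tilde p=0$, then $\alpha_i\le p_{i-1}=0$ at each valley, and so $p=0$. Hence the right side is at least $2$, which proves the bound.

In the case of equality, $\pm\tilde p$ is the indicator vector of an interval $[j,l]$, and $p_i=|\tilde p_i-\tilde p_{i+1}|$ at each valley. With the minus sign, the interval is a single valley and $p$ is a unit vector. With the plus sign, $p$ is the indicator vector of the non-valleys in $[j,l]$, together with those of $j-1$ and $l$ that are valleys. In both cases $p$ has the form $d(J)$. $\square$

### 3.2. The correspondences $Z_d$

Fix $d=d(J)$, and let $I$ be its support. Inside each connected component of $I$, all arrows point towards one vertex, which we call its *top*.

For $i\in I$ at or to the left of its top, choose a hyperplane $K_i\subset V_i$ containing $A_i$. For $i\in I$ at or to the right of its top, choose $W_i\subset B_i$ containing $V_i$ as a hyperplane. These choices form a fibre product of projective bundles $\pi:P_d\to X$.

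Define a sequence $H$ as follows. Put $H_i=V_i$ for $i\notin I$. For $i\in I$, put $H_i=K_i$ to the left of the top, $H_i=W_i$ to its right, and $H_i=(K_i\subset W_i)$ at the top. Let $A_i'$ be $A_i$, with $V_{i-1}$ replaced by $W_{i-1}$ if $i-1\in I$. Let $B_i'$ be $B_i$, with $V_{i+1}$ replaced by $K_{i+1}$ if $i+1\in I$.

The sequences with $A_i'\subset H_i\subset B_i'$ for all $i$ are flags, and they form a tower $X_d$ of flag bundles. Let $Y_d\subset P_d$ be the locus where $H\in X_d$, with projection $\rho:Y_d\to X_d$. Put
$$\omega_d=\prod_{i\text{ not a top}}c_{\rm top}\operatorname{Hom}(H_i/A_i,\,B_i/B_i')\cdot c_{\rm top}\operatorname{Hom}(A_i'/A_i,\,B_i'-H_i).$$
For a virtual bundle, $c_{\rm top}$ means the Chern class of degree equal to its rank. With $\partial_a$ the usual divided differences, put
$$\partial_d=\prod\partial_{n_s}(\partial_{n_s-1}\cdots\partial_{n_j})(\partial_{n_s+1}\cdots\partial_{n_l}).$$
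The product runs over the components $[j,l]$ of $I$, with $s$ the top. The first bracket is empty if $s=j$, and the second if $s=l$. Thus $\partial_d\mathfrak S_u$ is a Schubert polynomial or zero.

**Proposition 3.4.** *The variety $Z_d$ is irreducible of dimension $\dim X+|d|-1$, and*
$$[Z_d](\xi^u)=\pi_*\big(\omega_d\cup(\partial_d\mathfrak S_u)(H)\big),$$
*where the polynomial is evaluated on the dual Chern roots of the flag $H$.*

*Proof.* The map $\rho$ is a tower of projective bundles. Given $H$, one first chooses $V_s$ in the pencil between $K_s$ and $W_s$ at each top. One then chooses $K_i\subset V_i\subset V_{i+1}$ going left, and $V_{i-1}\subset V_i\subset W_i$ going right.

Hence $\tilde Z=Y_d\times_{X_d}Y_d$ is irreducible, and its general point gives a pair at distance $d$. Every pair at distance $d$ lifts uniquely to $\tilde Z$, through $K_i=V_i\cap V_i'$ and $W_i=V_i+V_i'$. So $\tilde Z\to Z_d$ is birational.

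The vertices contribute to $\dim\tilde Z$ as follows.

| Position of $i$ | Contribution |
|---|---|
| outside $I$ | $(k_i-d_i^-)(m_i-d_i^+)$ |
| left of its top | $k_im_i+m_i$ |
| right of its top | $k_im_i+k_i$ |
| top | $k_im_i+k_i+m_i-1$ |

There is one more top than there are holes. By (2.1), the total is $\dim X+|d|-1$.

By base change, $[Z_d]$ acts as $\pi_*\rho^*\rho_*\pi^*$, with $\pi$ restricted to $Y_d$. Pushing forward along the projective bundles of $\rho$, from the ends of each component towards its top, applies $\partial_d$.

Finally, build $P_d$ vertex by vertex. At a vertex that is not a top, $Y_d$ confines $H_i$ from the Grassmannian of $B_i/A_i$ to that of $B_i'/A_i'$. This is cut out transversally by the tautological section of the first bundle in $\omega_d$, and then by that of the second. Hence $[Y_d]=\omega_d$. $\square$

### 3.3. Proof of Theorem 1.4

By Lemma 3.1, $\Gamma_d$ is supported on the union of the $Z_p^\circ$ with $p\le d$. Since $X$ is Fano, Proposition 3.3 shows that the sets with $0\ne p\ne d$ have dimension less than $\dim X+|d|-1$. The same holds for the diagonal unless $|d|=1$. In that case every curve of degree $d$ is a line, and the support lies in $Z_d$.

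Consequently $\Gamma_d=0$ unless $d=d(J)$, and then $\Gamma_d$ is a multiple of $[Z_d]$. By (2.3), it remains to show that the multiple is $(-1)^h$, where $h=h(J)$.

*The fibre over a general pair.* Take a general $(V,V')\in Z_d$, and put $K_i=V_i\cap V_i'$ and $W_i=V_i+V_i'$ for all $i\in I$. The description of $\rho$ shows that $V_i\not\subset V_{i+1}'$ and $V_i'\not\subset V_{i+1}$ when $i,i+1\in I$. Thus $W_i/K_i\to W_{i+1}/K_{i+1}$ is an isomorphism.

The flags that lie in these pencils for $i\in I$, and agree with $V$ elsewhere, therefore form a subvariety $\Pi\cong(\mathbb P^1)^{h+1}$ of $X$. It has one factor for each component of $I$. Every curve of degree $d$ through $V$ and $V'$ lies in $\Pi$.

So the fibre of $(ev_1,ev_2)$ consists of the stable maps of degree $(1,\dots,1)$ joining two opposite corners of $\Pi$. This is the Losev–Manin space $\mathcal L$ [LM], which is irreducible of dimension $h$. It varies locally trivially with the pair. Along it, the moduli space thus has dimension $h$ more than expected.

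*The obstruction bundle.* On $\Pi$, each of $\mathcal S_i^*$ and $\mathcal Q_i$ is a trivial bundle plus at most one summand $\mathcal O(\pm1)$ pulled back from a factor. A negative summand occurs in $\mathcal S_i^*$ exactly when $d_i=0$ and $d_i^-=1$. It occurs in $\mathcal Q_i$ exactly when $d_i=0$ and $d_i^+=1$.

Hence $T_X|_\Pi$ is filtered by line bundles of two kinds. Those of the first kind come from one factor and have degree at least $-1$, so they have no $H^1$ on our curves. The second kind consists of one bundle $\mathcal O(-1,-1)$ for each hole, pulled back from the two adjacent factors. It has one-dimensional $H^1$.

Therefore $h^1(f^*T_X)\le h$ for all $f\in\mathcal L$. Comparing with the excess dimension, we see that the moduli space is smooth along $\mathcal L$. Its obstruction bundle there is filtered by the $h$ line bundles $H^1(f^*\mathcal O(-1,-1))$, and the virtual class is its Euler class [BF].

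*The integral.* For each hole, projection to the two adjacent factors maps $\mathcal L$ to the pencil of $(1,1)$-curves through two points. The universal curve of this pencil has ideal sheaf $\mathcal O(-1,-1)\boxtimes\mathcal O(-1)$. Its Koszul sequence identifies $H^1(\mathcal O(-1,-1))$ with $\mathcal O(-1)$ on the pencil. The resulting map $\mathcal L\to(\mathbb P^1)^h$ is birational, so the Euler class has degree $(-1)^h$. $\square$

**Remark 3.5.** Equivariant parameters do enter the quantum terms; compare [LSXY, Remark 1.5]. For $\{F_1\subset V_2\}\subset F\ell_3$, the coefficient of $q_2$ in $\xi^{s_2}\star\xi^{s_2}$ is the class of $\{V_1=F_1\}$, namely $\xi^{s_1}-\xi^{s_2}+t_1-t_2$.

## 4. Quantum Schubert polynomials for $X$

### 4.1. Merging two marked points

The next lemma moves conditions imposed at two points of a curve to a single flag. It reduces the three-point invariants we need to Proposition 3.3.

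**Lemma 4.1.** *Suppose that $u$ fixes all $a>n_i$. Let $V'\in F\ell$ and $V''\in\Omega^u$. Then there is $U\in\Omega^u$ with*
$$U_j=V_j'\quad(j\ge i),\qquad U_j\supset V_j''\cap V_i'\quad(j<i).$$

*Proof.* Membership in $\Omega^u$ depends only on the steps $j<i$. Let $G\subset\mathbb C^n$ be spanned by the last $n-n_i$ basis vectors.

Suppose first that $V_i'$ and $V_i''$ are both complementary to $G$. Let $\varphi$ be the linear map that is the identity on $G$ and on $\mathbb C^n/G$, and sends $V_i''$ to $V_i'$. It is lower triangular, and it fixes $V_i'\cap V_i''$ pointwise. So we can take $U_j=\varphi V_j''$ for $j<i$.

In general, put $M_j=V_j''\cap V_i'$ for $j\le i$. Keeping these dimensions fixed, consider all triples $(V'',M_\bullet,V_i')$ with
$$V''\in\Omega^u,\qquad M_{j-1}\subset M_j\subset V_j'',\qquad M_i\subset V_i'.$$
They form a tower of Grassmann bundles over $\Omega^u$, which is irreducible. The complementarity condition is open, and it holds when $V''$ is the fixed point $u$ and $V_i'=V_i''$. The existence of $U\in\Omega^u$ with $M_j\subset U_j\subset V_i'$ for $j<i$ is a closed condition. Hence it holds for all triples. $\square$

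**Proposition 4.2.** *We have $\xi^u\star\gamma=\xi^u\cup\gamma$ in each of the following cases.*

1. *$i-1\to i$, the permutation $u$ fixes all $a>n_i$, and $\gamma$ is pulled back from $F\ell_{n_i,\dots,n_r;n}$.*
2. *$i+1\to i$, the permutation $u$ fixes all $a\le n_i$, and $\gamma$ is pulled back from $F\ell_{n_1,\dots,n_i;n}$.*

*Proof.* By duality it suffices to prove (1). Let $pr$ forget the steps $j<i$. For $d\ne0$, the coefficient of $q^d$ is obtained by applying to $\gamma$ the correspondence
$$\Theta=(ev_1,pr\circ ev_2)_*\big(ev_3^*\xi^u\cap[\overline{\mathcal M}_{0,3}(X,d)]^{\rm vir}\big).$$
It has dimension $\dim X+|d|-\ell(u)$. It is supported on the pairs $(V,pr(V'))$ such that $V$, $V'$ and some $V''\in\Omega^u$ lie on a curve of degree $d$ in $X$.

For such a triple take $U$ as in Lemma 4.1. We claim that $U\in X$. Only the steps $j<i$ need checking, and for these $F_{a_j}\subset V_j''\cap V_i'\subset U_j$. For the upper bound there are two cases.

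* If all arrows between $j$ and $i$ point right, then $U_j\subset V_i'\subset F_{b_i}=F_{b_j}$.
* Otherwise a valley lies strictly between $j$ and $i$, so $b_j\le a_i$. Then $V_j''\subset V_i'$, and $U_j=V_j''\subset F_{b_j}$.

For every $j$, both $V_j$ and $U_j$ contain the intersection in Lemma 3.1. So $(V,U)\in Z_p^\circ$ for some $p\le d$.

Each such $Z_p^\circ$ has dimension less than $\dim X+|d|$, and is stable under upper triangular matrices. A general translate of $\Omega^u$ is an upper triangular translate. By Kleiman's transversality theorem, the condition $U\in\Omega^u$ therefore lowers the dimension by at least $\ell(u)$. The support of $\Theta$ thus has dimension less than $\dim X+|d|-\ell(u)$, and $\Theta=0$. $\square$

### 4.2. Standard monomials

Let $\mathcal H_i\subset H_T^*(X)$ be the $\Lambda$-span of the $s_\lambda(V_i^*)$ with $\lambda$ inside the $k_i\times m_i$ rectangle. Put $\mathcal H_i=\Lambda$ for $i\notin[1,r]$. By the Leray–Hirsch theorem, the products of one such $s_\lambda$ for each $i$ form a $\Lambda$-basis of $H_T^*(X,\mathbb Z)$. We call them *standard monomials*.

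**Lemma 4.3.** *If $i-1\to i$ and $\mu_j\in\mathcal H_j$, then $\mu_1\cup\dots\cup\mu_{i-1}$ is a $\Lambda$-combination of classes $\xi^u$ with $u$ fixing all $a>n_i$.*

*Proof.* By Section 2.1, it suffices to represent the product by a block-symmetric polynomial in $x_1,\dots,x_{n_i}$ of degree at most $n_i-a$ in each $x_a$.

Let $h$ be minimal with $h\to h+1\to\dots\to i$. For $h\le j<i$ and $n_{j-1}<a\le n_j$, the product $\mu_h\cdots\mu_{i-1}$ has degree in $x_a$ at most
$$m_j+\dots+m_{i-1}=n_i-n_j\le n_i-a.$$
This settles the case $h=1$.

If $h>1$, then $h$ is a valley, so $b:=b_{h-1}\le a_{h+1}<n_i$. Write the whole product as $\sum_\nu f_\nu g_\nu$. Here $f_\nu$ involves only the $x_a$ with $a>n_{h-1}$ and satisfies the degree bounds, while $g_\nu$ involves only the remaining variables.

Each $g_\nu$ is pulled back from the variety of flags $V_1\subset\dots\subset V_{h-1}\subset F_b$. It can therefore be replaced by a combination of Schubert polynomials for that variety. These involve the same variables, and have degree at most $b-a\le n_i-a$ in $x_a$. $\square$

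**Proposition 4.4.** *For $\mu_i\in\mathcal H_i$ we have $\mu_1\star\dots\star\mu_r=\mu_1\cup\dots\cup\mu_r$.*

*Proof.* We show that $(\mu_1\cup\dots\cup\mu_{i-1})\star\mu_i$ is classical for each $i$. If $i-1\to i$, use Lemma 4.3 and Proposition 4.2(1).

If $i\to i-1$, then $k_i=n_i-n_{i-1}$. A Grassmannian permutation with descent $n_i$, whose partition has at most $k_i$ rows, fixes all $a\le n_{i-1}$. So Proposition 4.2(2) applies at the vertex $i-1$. $\square$

### 4.3. Proof of Theorem 1.3

Restrict (1.2) to $X$. By Proposition 4.4, it suffices to show that each factor $s_{\lambda^i}(V_i^*)$ restricts into $\mathcal H_i$. Expand this factor in Grassmannian Schubert classes indexed by $\mu\subset\lambda^i$.

If $i\to i-1$, then $i^-=i-1$, so $\mu$ has at most $k_i$ rows. Otherwise $k_i=n_i-a_i$, and a class with more than $k_i$ rows vanishes on $X$ because $F_{a_i}\subset V_i$. The argument for columns is dual. $\square$

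**Example 4.5.** Consider
$$X=\{V_2\subset F_5\subset V_6\}\subset F\ell_{1,3,4,5,6,7,9;10}.$$
It is smooth and Fano of dimension $22$, with $\deg q=(3,1,2,2,2,1,3)$, but it is not oriented. The subvariety
$$Y=\{V_4=F_5\}=F\ell_{1,3,4;5}\times F\ell_{1,2,4;5}$$
has dimension $18$ and normal bundle $\mathcal N=\operatorname{Hom}(F_5/V_2,V_6/F_5)$. A general pair in $Y$ has distance $d=(1,2,1,0,1,2,1)$, with $|d|=14$. So the bound of Proposition 3.3 fails.

Let $u,u'$ index the point classes of the two factors. In the flag variety, $\sigma^u\star\sigma^{u'}=\sigma^{uu'}$ by Proposition 4.2. We show that $q^d$ occurs in the equivariant product $\xi^u\star\xi^{u'}$.

Use the circle that scales $F_5$. It fixes $Y$ and acts on $\mathcal N$ with a weight $\hbar\ne0$. Every curve of degree $d$ through a general point $y\in Y$ lies in $Y$. The three-pointed curves through $y$ that satisfy the two point conditions form a four-dimensional space $\mathcal M$.

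By Lemma 3.1 and its dual, these curves lie in a fixed $(\mathbb P^1)^4\subset Y$ and have degree $(1,1,1,1)$. On this subvariety $\mathcal N=\bigoplus\mathcal O_a(-1)\otimes\mathcal O_b(-1)$, summed over $a\in\{1,2\}$ and $b\in\{3,4\}$. Virtual localization [GP] gives
$$\langle\xi^u,\xi^{u'},[y]\rangle_d=\hbar^4\int_{\mathcal M}c_4\big(H^1(f^*\mathcal N)\big).$$

A dense open set of $\mathcal M$ consists of the maps with coordinates $f_a=\nu_a/z$ and $f_b=\nu_b/(z-1)$, where $\nu\in(\mathbb C^*)^4$. As in Section 3.3, the summand $(a,b)$ contributes the pullback of $\mathcal O(-1)$ under the morphism $[\nu_a:\nu_b:1]$ to a net of $(1,1)$-curves. Four general linear equations of this shape have one solution. The invariant is therefore $\hbar^4\ne0$.

## 5. A ring presentation of $QH_T^*(X)$

### 5.1. An eigenvector equation

Fix a vertex $i$ and omit it from the notation. Put $N=k+m$. The Fano condition says that $\deg L+\deg R<N$.

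If $A=V_{i-1}$, then $B_{i-1}$ is constant. If $B=V_{i+1}$, then $A_{i+1}$ is constant. The Whitney formula therefore gives, for all $l$,
$$h_l(A^*)\in\mathcal H_{i-1},\quad c_l(B)\in\mathcal H_{i+1},\quad c_l(\mathcal S)\in\mathcal H_{i-1}\mathcal H_i,\quad c_l(\mathcal Q)\in\mathcal H_i\mathcal H_{i+1}.\tag{5.1}$$
By Proposition 4.4, the polynomial $E$ is the same for the cup product and for $\star$. For the same reason, the following identities hold for both products:
$$E=\sum_{l=0}^Nc_l(B)\psi_{N-l},\qquad S=\sum_{l=0}^kc_l(V)\psi_{k-l},\qquad c_l(\mathcal Q)=\sum_jc_j(B)h_{l-j}(V^*)\quad(l\le m).\tag{5.2}$$

Let $G$ be the Chern polynomial of a bundle $\mathcal G$ of rank $e<N$. For $j<N$, formal expansion gives, for either product,
$$z\psi_j=\psi_{j+1}-h_{j+1}(A^*),\qquad\operatorname{Res}\frac{G\psi_j}{E}=\left[\frac{c(\mathcal G)}{c(B)}\right]_{j+e+1-N}.\tag{5.3}$$
The subscript selects the homogeneous part of that degree.

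On polynomials of degree less than $N$ define
$$\eta(f)=\operatorname{Res}(Rf/E),\qquad\mathsf Mf=(zf\bmod E)+\varepsilon q\,\eta(f)L.$$
If $L\ne1$ then $A$ is constant, and if $R\ne1$ then $B$ is constant. By (5.1)–(5.3), the matrix of $\mathsf M$ in the basis $\psi_0,\dots,\psi_{N-1}$ is therefore the same for both products. Its entries lie in $(\mathcal H_{i-2}\mathcal H_{i-1}\mathcal H_{i+1}\mathcal H_{i+2})[q]$.

Let $\tau$ be the alternating $k$-linear form over $QH_T^*(X)$ defined by
$$\tau(\psi_{\lambda_1+k-1},\dots,\psi_{\lambda_k})=s_\lambda(V^*)\qquad(\lambda\subset k\times m).$$

**Lemma 5.1.** *There is $\theta\in QH_T^*(X)$ such that*
$$\sum_a\tau(f_1,\dots,\mathsf Mf_a,\dots,f_k)=\theta\star\tau(f_1,\dots,f_k).$$

*Proof.* We first compute with cup products. Let $x_1,\dots,x_k$ now denote the Chern roots of $\mathcal S^*$. Put $\Delta=\det(x_b^{k-a})$ and
$$\langle f_1,\dots,f_k\rangle=\det(f_a(x_b))/\Delta=\det\big(\operatorname{Res}z^{b-1}f_a/S\big).$$
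Take $f_a=\psi_{\lambda_a+k-a}$. By the Jacobi–Trudi formula, this bracket is $\gamma=s_\lambda(V^*)$. Since $E(x_b)=0$, we have
$$\big(D_i-c_1(A^*)\big)\cup\gamma=\sum_a\langle f_1,\dots,zf_a\bmod E,\dots,f_k\rangle.\tag{5.4}$$

For $j\ne i$ the product $D_j\star\gamma$ is classical by Proposition 4.4. So $\Gamma_d(\gamma)=0$ whenever $d_j\ne0$. By Theorem 1.4, only the unit vector $d=e_i$ contributes to $D_i\star\gamma$. Proposition 3.4 gives
$$\Gamma_{e_i}(\gamma)=\varepsilon\sum_b\frac{L(x_b)}{S'(x_b)}\operatorname{Res}\left(\frac{R(z)}{Q(z)}\cdot\frac{\gamma|_{x_b\mapsto z}-\gamma}{z-x_b}\right).$$

The terms involving $-\gamma$ sum to $\gamma$ times a class of degree $1-\delta_i\le0$. This class is a constant $\nu$. For the other terms use
$$\Delta|_{x_b\mapsto z}=\frac{\Delta\,S(z)}{(z-x_b)S'(x_b)}$$
and $SQ=E$. The $b$-th term becomes $\varepsilon/\Delta$ times the determinant $\det(f_a(x_b))$ with its $b$-th column replaced by $(\eta(f_a)L(x_b))_a$. Summing over $b$ gives
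$$\Gamma_{e_i}(\gamma)=\nu\gamma+\varepsilon\sum_a\langle f_1,\dots,\eta(f_a)L,\dots,f_k\rangle.\tag{5.5}$$

Expand (5.4) and (5.5) in the basis $\psi_j$. Every product that occurs has at most one factor from each $\mathcal H_j$, so Proposition 4.4 allows us to read it as a quantum product. The lemma follows with $\theta=D_i-c_1(A^*)-\nu q_i$. $\square$

### 5.2. Proof of Theorem 1.6

All products are now quantum. Let $\Bbbk$ be the fraction field of $\Lambda$. By localization and lifting of idempotents, $QH_T^*(X)$ embeds in a product of copies of $\Bbbk[[q_1,\dots,q_r]]$, one for each fixed point. It suffices to prove (1.3) and (1.4) in each factor.

*An invariant subspace.* Modulo the quantum parameters, the eigenvalues of $\mathsf M$ are $N$ distinct variables $t_a$. So $\mathsf M$ is diagonalizable, and the sums of $k$ of its eigenvalues are distinct. By Lemma 5.1, $\tau$ is a wedge product of $k$ eigen-covectors.

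Their common kernel $\mathcal U$ is $\mathsf M$-stable. Since $\tau(\psi_{k-1},\dots,\psi_0)=1$, it is complementary to the polynomials of degree less than $k$.

By Cramer's rule, the monic element of degree $k$ in $\mathcal U$ is $\sum_lc_l(V)\psi_{k-l}$, which equals $S$ by (5.2). The functional $\tau(\,\cdot\,,\psi_{k-2},\dots,\psi_0)$ vanishes on $\mathcal U$ and sends $\psi_j$ to $h_{j-k+1}(V^*)$. By (5.2) and (5.3) it equals $\eta_0$, where
$$\eta_l(f)=\operatorname{Res}(z^lQf/E).$$

*Passing to remainders.* The inequality $\deg L+\deg R<N$ gives
$$\mathsf M(z^lS)=z^{l+1}S\quad(0\le l<\deg L-k),\qquad\eta_l\circ\mathsf M=\eta_{l+1}\quad(0\le l<\deg R-m).$$
Hence $L-\bar L\in\mathcal U$, and $\eta$ agrees on $\mathcal U$ with $\bar\eta(f)=\operatorname{Res}(\bar Rf/E)$. So $\mathcal U$ is also stable under
$$\bar{\mathsf M}f=(zf\bmod E)+\varepsilon q\,\bar\eta(f)\bar L.$$

*The two identities.* The operator $\Phi$ is unitriangular, and it is the identity in degrees at most $k$. It satisfies
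$$\Phi(E)=E_q:=E-\varepsilon q\bar L\bar R,\qquad\Phi(zf)=z\Phi(f)-\varepsilon q\,\bar\eta(f)\bar L.$$
Thus $\Phi$ conjugates $\bar{\mathsf M}$ to multiplication by $z$ modulo $E_q$.

It follows that $\Phi(\mathcal U)$ is an ideal modulo $E_q$. This ideal contains $S$ and is complementary to the polynomials of degree less than $k$. So it is generated by $S$, and $E_q=S\tilde Q$ for a monic $\tilde Q$ of degree $m$.

The forms $\tau$ and $\det(\operatorname{Res}z^{b-1}\Phi(f_a)/S)$ both factor through the quotient by $\mathcal U$. Both equal $1$ on $(\psi_{k-1},\dots,\psi_0)$. This proves (1.4). The same comparison gives $\eta_0(f)=\operatorname{Res}(\Phi(f)/S)$.

Let $f'$ be the remainder of $\bar Rf$ modulo $E$. Then $E\,\Phi(f)=E_qf+\varepsilon q\bar Lf'$, so
$$\frac{\Phi(f)}S=\frac{\tilde Qf}E+O(z^{-2}).$$
Therefore $\operatorname{Res}((Q-\tilde Q)f/E)=0$ for all $f$ of degree less than $N$. This forces $\tilde Q=Q$, which is (1.3).

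*Completeness of the relations.* We argue as in [ST]. Let $\mathcal A$ be the graded $\Lambda[q]$-algebra defined by the generators and relations of the theorem. Modulo the quantum parameters, this is the usual presentation of $H_T^*(X,\mathbb Z)$ as the cohomology of a tower of Grassmann bundles.

By graded Nakayama, $\mathcal A$ is spanned over $\Lambda[q]$ by the products of one determinant (1.4) for each vertex. By (1.4) and Proposition 4.4, the homomorphism $\mathcal A\to QH_T^*(X)$ sends these products to the standard monomials. It is therefore injective, with image $H_T^*(X,\mathbb Z)[q]$. $\square$

## 6. Conjecture $\mathcal O$ for Schubert varieties

### 6.1. A family of three-step Schubert varieties

Let $k\ge5$ be odd, let $M>k$, and take
$$X=\{V_1\subset F_{k+1}\subset V_3\}\subset F\ell_{k,k+1,2k+1;\,k+1+M}.$$
It is oriented by $1\leftarrow2\to3$, and it is Fano with $\delta=(1,k+1,M-1)$.

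Set $t=0$ and $q_i=1$. Write $Q_1=z+x$, $S_2=z-u$ and $S_3=\prod_{j=1}^k(z-y_j)$. By Theorem 1.6, the characters of the quantum cohomology ring correspond to the solutions of
$$x^{k+1}(x+u)=1,\qquad(x+u)S_3(u)=1,\qquad S_3\mid z^M+z-u.\tag{6.1}$$
The corresponding eigenvalue of $c_1(X)\star$ is
$$\chi=x+(k+1)(x+u)+(M-1)\sum_jy_j.$$

We compare (6.1) with the limiting system
$$x^{k+1}(x+u)=1=(x+u)(u-1)^k.\tag{6.2}$$
Its finitely many solutions are $x=s^k$, $u=1+s^{k+1}$, where $1+s^k+s^{k+1}=s^{-k(k+1)}$. For such a solution put
$$w=\operatorname{Re}\big(x+(k+1)(x+u)\big)+k\log|u-1|.$$

### 6.2. Proof of Theorem 1.7

*A large eigenvalue.* Choose $\zeta$ on the unit circle with $|1+\zeta|=1/100$, and $k$-th roots of unity $\zeta_k\to\zeta$. Substitute $s=\zeta_ke^{\vartheta/k}$. As $k\to\infty$, the equation for $s$ converges locally uniformly on $\operatorname{Re}\vartheta>0$ to $1+e^\vartheta(1+\zeta)=0$.

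By Hurwitz's theorem, (6.2) has solutions with $|x|$ and $|u-1|$ tending to $100$. For these, $w/k\to\log100>4$. Fix a large odd $k$ and a solution $(x_0,u_0)$ with $w>4k$.

For $u$ near $u_0$ and $M$ large, $z^M+z-u$ has distinct roots $y_1,\dots,y_k$, holomorphic in $u$, with
$$M(y_j-1)\to\log(u-1)+2\pi\sqrt{-1}\,j.$$
With these roots, (6.1) converges locally uniformly to (6.2). So the isolated solution $(x_0,u_0)$ persists. For all large $M$, the spectral radius therefore exceeds $(M-1)k+4k$.

*Real characters give smaller eigenvalues.* A simple real eigenvalue comes from a unique character, which must be real. So if Conjecture $\mathcal O$ held for infinitely many $M$, there would be a sequence of solutions of (6.1) with $x,u,S_3$ real and $\chi>(M-1)k+4k$.

Every root satisfies $|y_j|\le(1+|u|)^{1/(M-1)}$. If $|u|\to\infty$ along a subsequence, then $x^{k+1}=S_3(u)\sim u^k$ and $x+u\to0$, which is impossible. Hence $u$ is bounded, and so is $x$.

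The lower bound on $\chi$ now forces every $y_j\to1$. Passing to a subsequence, $(x,u)$ converges to a real solution of (6.2). Since $|y_j|^M=|u-y_j|$, this solution has $w\ge4k$.

As $k$ is odd, $S_3$ has a real root $y$. It is close to $1$, so $u-y=y^M>0$. In the limit $v=u-1$ is therefore positive, and
$$x=\pm v^{k/(k+1)},\qquad1+v+x=v^{-k}.$$
If $v>1$, the left side of the last equation exceeds $1$ and the right side does not. So $v\le1$, which gives $|x|\le1$ and $x+u\le3$. Then $w\le3k+4<4k$, a contradiction. Conjecture $\mathcal O$ thus fails for all sufficiently large $M$. $\square$
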